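# A short proof of the Lieb–Schultz–Mattis theorem without continuous symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogata and Tasaki proved that a translation-invariant, finite-range chain of half-odd-integer spins with time-reversal or $\mathbb Z_2\times\mathbb Z_2$ symmetry has no unique gapped ground state. Their proof and its later simplification rest on the area law and the split property. We give an elementary proof that uses neither. We evaluate one observable on two copies of the ground state in two ways. The first shows that its expectation is positive. The second shows that the expectation changes sign when the observable is stretched by one site.

## 1. The theorem and earlier proofs

Each site of $\mathbb Z$ carries $\mathbb C^d$, $d=2S+1$, with the standard spin matrices $S_1,S_2,S_3$. Let $\Phi$ be a translation-invariant finite-range interaction, with dynamics $\alpha_t$. As in [1], $\Phi$ has a *unique gapped ground state* if it has exactly one infinite-volume ground state $\omega$, and the Hamiltonian $H$ in the GNS representation $(\mathcal H,\Omega)$ of $\omega$ has spectrum in $\{0\}\cup[\gamma,\infty)$ for some $\gamma>0$.

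Put $V_j=e^{-i\pi S_j}$, and let the linear maps
$$R_j(a)=V_j\,a\,V_j^*,\qquad \Theta(a)=V_2\,a^{\mathsf T}\,V_2^*$$
act at every site. The $\pi$-rotations $R_j$ generate $\mathbb Z_2\times\mathbb Z_2$. The map $\Theta$ reverses products and sends each $S_j$ to $-S_j$. It is time reversal in linear form: $\Theta(a)=\Xi(a^*)$, where $\Xi$ is the antilinear automorphism of [1].

**Theorem** (Ogata–Tasaki [1, Theorems 2.2 and 2.3]). *Let $S$ be a half-odd integer. If $\Phi$ is invariant under $\Theta$, or under $R_1,R_2,R_3$, then it has no unique gapped ground state.*

**Earlier proofs.** The statement was conjectured by Chen, Gu and Wen [2]. The proof in [1] has three stages:

1. Hastings's area law [3];
2. Matsui's theorem that the area law implies the split property [4];
3. an analysis of a Cuntz algebra representation in the resulting type I factor.

The simplest complete proof I know is that of Ogata, Tachikawa and Tasaki [5]. It replaces stage 3 by a short argument with a cohomological index, but keeps stages 1 and 2. Later extensions [6, 7, 8] also pass through the split property; see the 2026 review [9].

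More elementary arguments assume that the ground state is a matrix product state [10, 11], or that the gap survives a twist of the boundary condition [12]. Levin's theory of order and disorder parameters [13] leads to a $\mathbb Z_2\times\mathbb Z_2$ constraint on finite rings [14], but does not cover time reversal.

**What is new.** The proof below replaces all three stages. Let $P_n$ be the purity of the reduced state on $n$ consecutive sites. The new step, in Section 3, shows directly that symmetry and exponential clustering force $P_nP_{3n}P_{5n}P_{7n}$ to be exponentially small in $n$. A short entropy count shows that this is impossible.

No area law, split property, von Neumann algebra theory or group cohomology is needed. The inputs are exponential clustering, which is proved in Section 4 for completeness, and two textbook facts about entropy:

- subadditivity;
- Fannes's inequality [15]: two density matrices in dimension $N$ with $\|\sigma-\sigma'\|_1=\varepsilon\le 1/e$ have entropies differing by at most $\varepsilon\log(N/\varepsilon)$.

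**Borrowed ideas.** Observables built from swaps, symmetry strings and partial time reversal were introduced to detect symmetry-protected phases by Haegeman, Pérez-García, Cirac and Schuch [16] and by Pollmann and Turner [17]. Symmetry strings are combined with clustering in [13]. Lemma 2 is a known weak consequence of the area law. Its direct proof uses a dimension-counting step found in Brandão and Horodecki [18], followed by the entropy argument behind the quantum Singleton bound.

## 2. Clustering and two consequences

Suppose that $\omega$ is a unique gapped ground state. Uniqueness has two standard consequences, and we use it in no other way.

- The state $\omega$ is invariant under translations and under the symmetry of $\Phi$.
- We have $\ker H=\mathbb C\Omega$, because a unique ground state is pure and every unit vector in $\ker H$ defines a ground state.

The observables on a finite set $X$ form a full matrix algebra, so $\mathcal H=\mathcal H_X\otimes\mathcal H_{X^c}$ with $\mathcal H_X=(\mathbb C^d)^{\otimes X}$. Call a finite or cofinite subset of $\mathbb Z$ a *region*. Every region $X$ thus has a tensor factor $\mathcal H_X$, on which $\Omega$ has a reduced density matrix $\rho_X$. Set $P_n=\operatorname{Tr}\rho_{[1,n]}^2$.

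We use up to three copies of the chain, and write $\langle\cdot\rangle$ for the expectation in the corresponding tensor power of $\Omega$. On two copies, let $F_X$ exchange the two copies of $\mathcal H_X$. For finite $X$ this is the product over $X$ of the one-site swap $F$ on $\mathbb C^d\otimes\mathbb C^d$. The total swap $F_XF_{X^c}$ fixes $\Omega\otimes\Omega$, so
$$F_X(\Omega\otimes\Omega)=F_{X^c}(\Omega\otimes\Omega),\qquad \langle F_X\rangle=\langle F_{X^c}\rangle=\operatorname{Tr}\rho_X^2. \tag{1}$$

**Lemma 1** (exponential clustering [19, 20]). *There are $C,\mu>0$ with the following property. Let $A$ be a finite interval and $B$ a region with $\operatorname{dist}(A,B)>n$. On one, two or three copies of the chain, any bounded operators $a$ on $A$ and $b$ on $B$ satisfy*
$$|\langle ab\rangle-\langle a\rangle\langle b\rangle|\le Ce^{-\mu n}\|a\|\|b\|.$$

The proof is in Section 4.

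**Lemma 2.** $P_n=e^{-o(n)}$.

*Proof.* Let $h(X)$ be the von Neumann entropy of $\rho_X$, and put $h_n=h([1,n])$. By subadditivity, $s=\lim h_n/n\geq0$ exists. Jensen's inequality gives $1\ge P_n\ge e^{-h_n}$, so it suffices to show that $s=0$.

Fix an integer $K$ with $\mu K\ge 2\log d+1$. Let $A=[1,n]$, let $I$ be $A$ with $Kn$ sites added on each side, and let $B=I^c$. Any operator of norm at most 1 on $A\cup B$ is a sum of $d^{2n}$ terms $|i\rangle\langle j|\otimes b_{ij}$ with $\|b_{ij}\|\le1$. Lemma 1 therefore gives
$$\|\rho_{A\cup B}-\rho_A\otimes\rho_B\|_1\le Cd^{2n}e^{-\mu Kn}\le Ce^{-n}.$$
Both states are supported on $\mathcal H_A\otimes\operatorname{ran}\rho_B$. This space has dimension $e^{O(n)}$, since $\operatorname{rank}\rho_B=\operatorname{rank}\rho_I\le d^{|I|}$. By Fannes's inequality,
$$h(A)+h(B)=h(A\cup B)+o(1).$$
Complementary regions have equal entropy in the vector state $\Omega$. Hence $h(B)=h(I)$ and $h(A\cup B)=h(I\setminus A)\le 2h_{Kn}$, so
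$$h_n+h_{(2K+1)n}\le 2h_{Kn}+o(1).$$
Dividing by $n$ and letting $n\to\infty$ gives $(2K+2)s\le 2Ks$. Thus $s=0$. ∎

The next lemma is needed only for time reversal. It handles operators whose norms are too large for Lemma 1.

**Lemma 3.** *Let $A,B$ be as in Lemma 1. Let $a$ and $b$ be obtained from $F_A$ and $F_B$ by applying $\mathrm{id}\otimes\Theta$ at the sites of a finite set $Y\subset A\cup B$. Then*
$$|\langle ab\rangle-\langle a\rangle\langle b\rangle|\le 2\sqrt{3C}\,e^{-\mu n/2}.$$

*Proof.* Put $\sigma=\rho_{A\cup B}$ and $\sigma'=\rho_A\otimes\rho_B$, and let $\Theta_Y$ be $\Theta$ acting on $Y$ only. On matrices, $\operatorname{Tr}[x\,\Theta(y)]=\operatorname{Tr}[\Theta(x)\,y]$. Hence
$$\langle ab\rangle=\operatorname{Tr}[\sigma\,\Theta_Y(\sigma)],\qquad \langle a\rangle\langle b\rangle=\operatorname{Tr}[\sigma'\,\Theta_Y(\sigma')].$$
The map $\Theta_Y$ is a partial transpose followed by a unitary conjugation, so it preserves the Hilbert–Schmidt norm. By Cauchy–Schwarz, the two traces differ by at most $2\|\sigma-\sigma'\|_2$.

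On three copies, with superscripts showing which copies are swapped,
$$\|\sigma-\sigma'\|_2^2=\langle F_A^{12}F_B^{12}\rangle-2\langle F_A^{12}F_B^{13}\rangle+\langle F_A\rangle\langle F_B\rangle .$$
By Lemma 1, each of the first two expectations is within $Ce^{-\mu n}$ of $\langle F_A\rangle\langle F_B\rangle$. So $\|\sigma-\sigma'\|_2^2\le3Ce^{-\mu n}$. ∎

## 3. Proof of the theorem

Since $S$ is a half-odd integer,
$$V_j^2=-1,\qquad V_1V_3=-V_3V_1. \tag{2}$$

### The observable

For time reversal, take $k=2$ and $(g_1,g_2)=(\Theta,\Theta)$. For $\mathbb Z_2\times\mathbb Z_2$, take $k=3$ and $(g_1,g_2,g_3)=(R_1,R_3,R_1)$. In both cases $\omega\circ g_j=\omega$.

Let $n$ be large and $m\in\{n,n+1\}$. On the nested intervals $I_j=[1-jn,\;m+jn]$, define two-copy operators
$$W_0=F_{I_0},\qquad W_j=F_{I_j}\cdot(\mathrm{id}\otimes g_j)(W_{j-1})\quad(1\le j\le k).$$
Each step applies a symmetry to the second copy and then multiplies by a longer swap. So $W_j$ is a product of one-site operators, which we now list.

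*Time reversal.* Put $E=(\mathrm{id}\otimes\Theta)(F)$. From $F=\sum_{i,j}|i\rangle\langle j|\otimes|j\rangle\langle i|$ we get
$$E=|\chi\rangle\langle\chi|,\qquad \chi=\sum_i|i\rangle\otimes V_2|i\rangle .$$
The matrix $V_2$ is real orthogonal, so by (2) it is antisymmetric. Hence $F\chi=-\chi$ and $FE=-E$. Also $(\mathrm{id}\otimes\Theta)(E)=F$, since $\Theta^2=\mathrm{id}$. The one-site factors are therefore:

| | on $I_0$ | on $I_1\setminus I_0$ | on $I_2\setminus I_1$ |
|---|---|---|---|
| $W_0$ | $F$ | | |
| $W_1$ | $-E$ | $F$ | |
| $W_2$ | $-1$ | $-E$ | $F$ |

*$\mathbb Z_2\times\mathbb Z_2$.* Put $U_j=V_j\otimes V_j^*$ for $j=1,3$. By (2), $U_j^2=1$. The automorphism $\mathrm{id}\otimes R_j$ sends $F$ to $FU_j$, fixes $U_j$, and changes the sign of the other $U$. The one-site factors are therefore:

| | on $I_0$ | on $I_1\setminus I_0$ | on $I_2\setminus I_1$ | on $I_3\setminus I_2$ |
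|---|---|---|---|---|
| $W_0$ | $F$ | | | |
| $W_1$ | $U_1$ | $F$ | | |
| $W_2$ | $-FU_1$ | $U_3$ | $F$ | |
| $W_3$ | $-1$ | $-FU_3$ | $U_1$ | $F$ |

In both cases, **$W_k$ has the factor $-1$ at every site of $I_0$.**

We now compute $\langle W_k\rangle$ twice. Write $\approx$ for equality up to $O(e^{-\mu n/2})$. Each computation uses $\langle ab\rangle\approx\langle a\rangle\langle b\rangle$ for operators more than $n$ apart. For $\mathbb Z_2\times\mathbb Z_2$, these operators are unitary, so Lemma 1 applies. For time reversal, each is, up to sign, a swap with finitely many factors $F$ replaced by $E$, so Lemma 3 applies.

### First evaluation

The operator $a=(\mathrm{id}\otimes g_j)(W_{j-1})$ acts on $I_{j-1}$, and $\langle a\rangle=\langle W_{j-1}\rangle$ by symmetry. By (1), we may move the swap $F_{I_j}$ to the complement of $I_j$, which is at distance $n+1$ from $I_{j-1}$:
$$\langle W_j\rangle=\langle F_{I_j}\,a\rangle=\langle F_{I_j^c}\,a\rangle\approx\langle F_{I_j^c}\rangle\langle a\rangle=P_{m+2jn}\,\langle W_{j-1}\rangle .$$
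Since $\langle W_0\rangle=P_m$ and purities are at most 1,
$$\langle W_k\rangle\approx\prod_{j=0}^kP_{m+2jn}. \tag{3}$$

### Second evaluation

By the tables, $W_k=(-1)^m\,a\,b_m$, where $a$ now acts on $[1-kn,0]$ and $b_m$ acts on $[m+1,m+kn]$. The operator $a$ does not depend on $m$, and $b_{n+1}$ is a translate of $b_n$. By translation invariance, $z=\langle a\rangle\langle b_m\rangle$ is the same for $m=n$ and $m=n+1$. The two intervals are at distance $m+1>n$, so
$$\langle W_k\rangle\approx(-1)^m z. \tag{4}$$

### Conclusion

Equate (3) and (4), and add the equations for $m=n$ and $m=n+1$. The terms $\pm z$ cancel. Both products of purities are positive, so
$$P_nP_{3n}\cdots P_{(2k+1)n}=O(e^{-\mu n/2}). \tag{5}$$
By Lemma 2, the left side is $e^{-o(n)}$. This contradiction proves the theorem. ∎

## 4. Proof of Lemma 1

This is the standard argument of Hastings and Koma [19] and Nachtergaele and Sims [20], specialized to a chain. Several copies of the chain again form a finite-range chain, whose Hamiltonian has a one-dimensional kernel and gap $\gamma$. So it suffices to treat one copy.

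Let $r\ge1$ bound the range of $\Phi$. We may assume $\|a\|=\|b\|=1$ and $p:=\lfloor n/(2r)\rfloor\ge1$.

*A Lieb–Robinson bound* (cf. [21]). Let $A_j$ be $A$ with $jr$ sites added on each side. Let $H_j$ be the sum of the interaction terms inside $A_j$, and let $\Gamma_j$ be the sum of those meeting both $A_j$ and its complement. Then $\Gamma_j$ acts on $A_{j+1}$, and $\|\Gamma_j\|\le J$ for some $J>0$ depending only on $\Phi$.

If $c$ acts on $A_j$, so does $c(t)=e^{itH_j}ce^{-itH_j}$. Differentiating $\alpha_u(c(t-u))$ in $u$ gives
$$\alpha_t(c)=c(t)+i\int_0^t\alpha_u\big([\Gamma_j,c(t-u)]\big)\,du .$$
The commutator acts on $A_{j+1}$ and has norm at most $2J\|c\|$. Apply this identity $2p$ times, starting from $c=a$ and $j=0$. This writes $\alpha_t(a)$ as an operator on $A_{2p-1}$, which commutes with $b$, plus a remainder of norm at most $(2J|t|)^{2p}/(2p)!$. Thus
$$\|[b,\alpha_t(a)]\|\le 2\,\frac{(2J|t|)^{2p}}{(2p)!}.$$

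*Using the gap.* Since $H\Omega=0$, we have $\langle[b,\alpha_t(a)]\rangle=\langle be^{itH}a\rangle-\langle ae^{-itH}b\rangle$. Taking the part odd in $t$ gives
$$|\langle b\sin(tH)\,a\rangle+\langle a\sin(tH)\,b\rangle|\le 2\,\frac{(2J|t|)^{2p}}{(2p)!}. \tag{6}$$
Put $T=\sqrt{p/(4eJ^2)}$ and
$$f(x)=\frac2\pi\int_0^\infty e^{-t^2/T^2}\,\frac{\sin tx}{t}\,dt=\operatorname{erf}(Tx/2).$$
We integrate (6) against the same weight. This is legitimate because $a$ is local, so $a\Omega$ and $a^*\Omega$ lie in the domain of $H$. We obtain
$$|\langle bf(H)a\rangle+\langle af(H)b\rangle|\le\frac2\pi\,(2JT)^{2p}\,\frac{(p-1)!}{(2p)!}\le\Big(\frac{4J^2T^2}{p}\Big)^p=e^{-p}.$$
Now $f(0)=0$, and $0\le1-f(x)\le e^{-\gamma^2T^2/4}$ for $x\ge\gamma$. So $f(H)$ is within $e^{-\gamma^2T^2/4}$ of $1-|\Omega\rangle\langle\Omega|$ in norm. Since $ab=ba$,
$$2\,|\langle ab\rangle-\langle a\rangle\langle b\rangle|\le e^{-p}+2e^{-\gamma^2p/(16eJ^2)} .$$
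The right side decays exponentially in $n$, with constants independent of $A$ and $B$. ∎

## 5. A remark on split states

Ogata and Tasaki remark that their argument excludes every translation-invariant pure split state with either symmetry. This is not needed for the theorem, but Section 3 recovers it too.

For such a state, $\mathcal H$ factorizes across every cut of the chain. Given $\varepsilon>0$, Kadison's transitivity theorem and norm approximation give a local unitary $u$ such that $u\Omega$ is within $\varepsilon$ of a product vector across a given cut. Apply translates of $u$ at the two ends of a long interval $I$. The resulting vector is within $\varepsilon$ of a product across each end. It is therefore within $2\varepsilon$ of a product vector in $\mathcal H_I\otimes\mathcal H_{I^c}$.

Taking $I$ to be $A$ enlarged by $\lfloor n/2\rfloor$ on each side gives Lemma 1, and hence Lemma 3, with error $o(1)$. Fixing $\varepsilon=1/4$ shows that $\Omega$ is within $1/2$ of a vector whose Schmidt rank across $I$ and $I^c$ is bounded independently of $I$. So $\inf_nP_n>0$. Section 3 now gives (5) with $o(1)$ on the right, again a contradiction.
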